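\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage{a4wide}
\swapnumbers
\newtheorem{theo}{Theorem}[subsection]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newtheorem*{theoA}{Theorem A}
\newtheorem*{theoB}{Theorem B}
\def\Q{\mathbb Q}\def\Z{\mathbb Z}\def\A{\mathbb A}\def\T{\mathbb T}
\def\CC{\mathcal C}\def\DC{\mathcal D}\def\OC{\mathcal O}
\def\IC{\mathcal I}\def\UC{\mathcal U}\def\m{\mathfrak m}
\DeclareMathOperator{\Speh}{Speh}\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\Spl}{Spl}\DeclareMathOperator{\Wh}{Wh}
\def\rem{\smallskip\noindent\textit{Remark.} }

\begin{document}

\title[Torsion at every small level]{Torsion at every small level in the
cohomology of simple unitary Shimura varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Pi$ be a cohomological automorphic representation for a
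Kottwitz--Harris--Taylor Shimura variety, whose base change is a Speh
representation of length $s$. For $s\ge4$ and any prime $l$, we show that the
integral cohomology localized at $\Pi$ has torsion at \emph{every} level that
is small enough away from $l$, and that its exponent tends to infinity. The
weight and the level at $l$ stay fixed. If $l$ lies outside an explicit finite
set depending only on the group, a principal level structure at one split
place $v$ suffices, provided the order of $q_v$ modulo $l$ is at most $s/2$.
Nothing is assumed about $\Pi_v$. When the level at $l$ may also shrink,
$s\ge3$ is enough, with at most one exceptional prime $l$.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Consider a CM field $F=EF^+$, a division algebra $B$ of dimension $d^2$ over
$F$, and the tower $(X_I)$ of Kottwitz--Harris--Taylor Shimura varieties, of
dimension $d-1$, attached to a similitude group $G/\Q$ of $B$. Fix a prime $l$
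and an irreducible algebraic representation $\xi$ of $G$, with integral
$l$-adic local system $V_\xi$. The base change to $GL_d$ of a
$\xi$-cohomological automorphic representation $\Pi$ has the form
$\Speh_s(\mu)$ with $\mu$ cuspidal. The integer $s$ is the \emph{degeneracy
depth} of $\Pi$, and $\Pi$ first contributes to the cohomology in degree $d-s$.
We write $\m_\Pi$ for the maximal ideal of the Hecke algebra defined by $\Pi$.

After localization at a generic maximal ideal there is no torsion
\cite{B0,CS}. In the other direction, the main theorem of Boyer's paper
\cite[\S2.4]{B1} asserts that torsion is present at deep enough level under
the following hypothesis. At some split place $v$ one has
$\Pi_v\simeq\Speh_s(\pi_v)\times{?}$, where
\begin{itemize}
\item $\pi_v$ lifts a supercuspidal $\overline{\mathbb F}_l$-representation
$\varrho$ of $GL_{g_{-1}}(F_v)$,
\item the Zelevinsky line of $\varrho$ has exactly two elements, and
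\item $s=\lfloor d/g_{-1}\rfloor\ge4$.
\end{itemize}
Boyer later obtained torsion in regular weight by shrinking the level at $l$
\cite[\S3]{B2}. As recalled in the introduction of \cite{B3}, shrinking it
produces some torsion in any weight. In \cite{B3} he gives a construction with
controlled level at $l$, based on a cuspidal non-supercuspidal
$\overline{\mathbb F}_l$-representation of $GL_d(F_v)$.

Torsion classes can die in a covering, so torsion at one level says little
about smaller levels. Our aim is torsion that is present at \emph{all} small
levels, principal congruence levels included, at the prescribed ideal $\m_\Pi$
and with no local hypothesis on $\Pi$. Choose a place $x$ where $B$ is
ramified, put $w_j(F)=\sharp H^0(F,\Q/\Z(j))$, and let $\Sigma$ be the set of
primes dividing
$$d\,q_x\,(q_x^d-1)\prod_{2\le j\le d/2}w_j(F).$$
This finite set does not depend on $\xi$, $\Pi$ or the level. Let $K_v(m)$ be
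the $m$-th principal congruence subgroup of $GL_d(\OC_v)$.

\begin{theoA}
Let $\Pi$ have degeneracy depth $s\ge4$ and let $l\notin\Sigma$. Let $v\nmid l$
be a split place such that the order $e$ of $q_v$ modulo $l$ is at most $s/2$.
Then for every level $I=I^v\times K_v(m)$ with $m\ge1$ and
$(\Pi^\infty)^I\ne0$, the group $H^i(X_I,V_\xi)_{\m_\Pi}$ has non-zero torsion
for some $i\le d-s+2\max(e,2)-1$.
\end{theoA}

For $g_{-1}=1$, the hypothesis of \cite{B1} is the case $e=2$, $s=d$. Theorem A
follows from a quantitative statement, Theorem \ref{main}, which holds for all
$l$. That statement also gives the first part of the next result. Let
$n_\Pi(I)$ be the least $n\geq 0$ such that $l^n$ kills the torsion of
$H^i(X_I,V_\xi)_{\m_\Pi}$ for all $i\le d-s+3$.

\begin{theoB}
Let $\Pi$ have degeneracy depth $s$ and let $k\ge1$.
\begin{enumerate}
\item[(i)] Suppose $s\ge4$. Let $l$ be any prime and $I_l$ a level at $l$ with
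$\Pi_l^{I_l}\ne0$. There is a compact open $I_0^l\subset G(\A^{\infty,l})$ such
that $n_\Pi(I_l\times I^l)\ge k$ for every open subgroup $I^l\subset I_0^l$.
\item[(ii)] Suppose $s\ge3$, and that $B$ is ramified at some place not
dividing $l$. There is a compact open $I_0\subset G(\A^\infty)$ such that
$n_\Pi(I)\ge k$ for every open subgroup $I\subset I_0$.
\end{enumerate}
\end{theoB}

Of the hypotheses of \cite{B1}, part (i) keeps only $s\ge4$. The condition on
$B$ in (ii) excludes at most one $l$, and for odd $d$ part (ii) covers every
non-tempered $\Pi$. Shimura curves show that (ii) is false in general for
$s=2$. The cases that remain open are listed in \S\ref{limits}.

The proof of Theorem A does not use nearby cycles. We exhibit a cyclic
$l$-group $C\subset GL_d(\OC_v)$ and a Chern class of $C$ that dies on the
arithmetic subgroups of $G(\Q)$. We then apply a degenerate Whittaker functor
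at $v$ and a projector at $x$. After this, $C$ acts trivially on the rational
cohomology below the middle degree, and that cohomology lies in degrees of one
parity. In the Hochschild--Serre spectral sequence, only torsion can then kill
the Chern class.

Several of the ingredients are borrowed. That the $K$-theory of residue fields
creates torsion in the homology of congruence subgroups is familiar for trivial
coefficients; see \cite{Ca,CV} for this circle of ideas. The control of $s$ by
a ramified place is due to Clozel \cite{Cl}. Lemma \ref{whit} adapts the
deformation argument of \cite{GGS} to characteristic $l$. Theorem B(ii) rests
on a comparison with a regular weight, as in \cite[\S3]{B2}.

\section{Background}

We fix an isomorphism $\overline\Q_l\simeq\mathbb C$. Our coefficient ring $R$
is the ring of integers of a finite extension of $\Q_l^{nr}$, large enough for
the representations under consideration to be defined over $R[1/l]$. It is a
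discrete valuation ring with residue field $\overline{\mathbb F}_l$, and
$\lambda$ denotes a uniformizer. Results over $\overline\Z_l$ follow by flat
base change.

\subsection{On representations}\label{reps}

Let $K$ be a finite extension of $\Q_p$, with $p\ne l$, and let $K(m)$,
$m\ge1$, be the principal congruence subgroups of $GL_d(K)$. We shall use the
decomposition by depth in the following form.

\begin{prop}[{\cite[Appendix A]{Dat}}]\label{depth}
The smooth $R[GL_d(K)]$-modules generated by their $K(m)$-invariants, that is,
those of depth at most $m-1$, form a direct factor of the category of smooth
modules. In particular they are stable under subquotients.
\end{prop}

Write $d=sg$ and fix a non-trivial smooth character $\psi:K\to R^\times$. Let
$U$ be the group of block upper unitriangular matrices $(u_{a,b})_{1\le a,b\le
g}$ with blocks of size $s$, equipped with the character
$\psi(\sum_a\operatorname{tr}u_{a,a+1})$. For a smooth module $M$ we denote by
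$\Wh(M)$ the corresponding twisted coinvariants. The diagonally embedded group
$GL_s(K)\subset GL_s(K)^g\subset GL_d(K)$ acts on $\Wh(M)$.

The group $U$ is an increasing union of pro-$p$ groups $U^{(k)}$ normalized by
$GL_s(\OC_K)$. If $e_k$ is the idempotent attached to $U^{(k)}$ and to our
character, then
\begin{equation}\label{colim}
\Wh(M)=\varinjlim_k e_kM,
\end{equation}
and each $e_k$ commutes with $GL_s(\OC_K)$. In particular $\Wh$ is exact.

Let $\pi$ be an irreducible generic representation of $GL_g(K)$ that is unitary
up to a twist. We write $\Speh_s(\pi)$ for the Langlands quotient of
$\pi|\det|^{\frac{s-1}2}\times\dots\times\pi|\det|^{\frac{1-s}2}$.

\begin{prop}[{\cite[Theorem 4 and its proof]{CFGK}}]\label{kc}
The space $\Wh(\Speh_s(\pi))$ has dimension one, so $SL_s(K)$ acts trivially on
it. The successive highest derivatives of $\Speh_s(\pi)$ all have order $g$.
\end{prop}

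We need the non-vanishing to survive reduction modulo $l$.

\begin{lemm}\label{whit}
If $\Lambda$ is an admissible $R$-lattice in $\Speh_s(\pi)$, then
$\Wh(\Lambda/\lambda)\ne0$.
\end{lemm}

\begin{proof}
Put $M=\Lambda/\lambda$. By \cite[V.9.2]{Vi}, the reduction of an integral
irreducible representation has an irreducible subquotient whose successive
highest derivatives have the same orders. So the $g$-th derivative of $M$,
iterated $s$ times, is non-zero.

Index the basis of $K^d$ by pairs $(a,i)$, where $1\le a\le g$ is the block and
$1\le i\le s$. Choose real numbers $\zeta_1<\dots<\zeta_s$ that are linearly
independent over $\Q$, and for $t\ge0$ put $h_t(a,i)=a+t\zeta_i$. Call
$h_t(\beta)-h_t(\alpha)$ the height of the matrix position $(\alpha,\beta)$.
Let $U_t$ be the group of matrices $1+u$ with $u$ supported in heights $>1/2$.
A product of two such $u$ is supported in heights $>1$, so
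$$\psi_t(1+u)=\psi\Bigl(\sum_{a,i}u_{(a,i),(a+1,i)}\Bigr)$$
is a character of $U_t$. Let $M_t$ be the $(U_t,\psi_t)$-coinvariants of $M$.
Then $M_0=\Wh(M)$. For large $t$, the group $U_t$ is maximal unipotent and
$M_t$ is the iterated derivative above, so $M_t\neq0$.

The group $U_t$ changes only at finitely many values of $t$. At such a value we
have $t(\zeta_k-\zeta_i)=n+\frac12$ for a unique pair $i<k$ and an integer
$0\le n<g$. The positions of height exactly $1/2$ are
\begin{align*}
&((a+n,i),(a,k)), &&1\le a\le g-n, &&\text{with coordinates }x_a,\\
&((a,k),(a+n+1,i)), &&1\le a\le g-n-1, &&\text{with coordinates }y_a.
\end{align*}
They define vector groups $X$ and $Y$ that normalize $(U_t,\psi_t)$. For small
$\delta>0$ we have $U_{t+\delta}=U_tX$ and $U_{t-\delta}=U_tY$, and the
characters $\psi_{t\pm\delta}$ are trivial on $X$ and $Y$ respectively.

Suppose $M_{t+\delta}\ne0$. Then $M_t\ne0$. As $Y$ is an increasing union of
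pro-$p$ abelian groups, $M_t$ has non-zero $(Y,\chi)$-coinvariants for some
smooth character $\chi$. Now
$$\psi_t([1+x,1+y])=\psi\Bigl(\sum_a y_a(x_a-x_{a+1})\Bigr),$$
and $x\mapsto(x_a-x_{a+1})_a$ is surjective. Hence the action of $X$ on $M_t$
identifies the $(Y,\chi)$-coinvariants for all $\chi$. Taking $\chi=1$ gives
$M_{t-\delta}\ne0$. Letting $t$ decrease to $0$ proves the lemma.
\end{proof}

\subsection{Simple unitary Shimura varieties}

The setting is that of \cite{HT} and \cite[\S1.2]{B1}. The field $E$ is
imaginary quadratic and $F^+$ is totally real. The central division algebra
$B/F$, of dimension $d^2\geq4$, carries an involution of the second kind, and
at each place it is either split or a division algebra. The similitude group
$G$, with $G(\Q)\subset(B^{op})^\times$, is quasi-split at the primes that do
not split in $E$. Its signature is $(1,d-1)$ at one real place of $F^+$ and
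$(0,d)$ at the others. If $p=uu^c$ splits in $E$, then
$$G(\Q_p)\simeq\Q_p^\times\times\prod_{z|u}(B_z^{op})^\times,$$
which gives a meaning to local components at such places $z$. The algebra $B$
is ramified at one place at least, and any such place lies over a prime split
in $E$.

Let $\Spl$ be the set of places $v\nmid l$ of $F$ that lie over a prime split
in $E$ and where $B$ is split. These are the split places of the introduction.
We write $\OC_v$, $\kappa(v)$ and $q_v$ for the local ring of integers, its
residue field and the cardinality of that field.

Fix an $R$-lattice in $\xi$. Let $\IC$ be the set of compact open subgroups
$I\subset G(\A^\infty)$ that stabilize this lattice through their image in
$G(\Q_l)$, and whose image in some $G(\Q_p)$ is torsion free. All levels are
taken in $\IC$. The compact manifold $X_I(\mathbb C)$ is a finite union of
copies of $G(\Q)\backslash(\mathfrak X\times G(\A^\infty)/I)$, where the
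components of $\mathfrak X$ are complex balls. We identify the geometric
\'etale cohomology $H^i(X_I,V_\xi)$ with its singular cohomology. Degrees are
not shifted, so the middle degree is $d-1$.

Let $\Spl(I)$ be the set of $w\in\Spl$ lying over a prime $p$ such that
$I=I_p\times I^p$ with $I_p$ maximal. Let $\T_I$ be the $R$-algebra generated
by the usual Hecke operators $T_{w,1},\dots,T_{w,d}$ for $w\in\Spl(I)$.

\subsection{Cohomology over $\overline\Q_l$}

By Matsushima's formula, $\varinjlim_IH^i(X_I,V_\xi)\otimes\overline\Q_l$ is a
direct sum of finite parts $\Pi^\infty$ of $\xi$-cohomological automorphic
representations. If $(\Pi^\infty)^I\ne0$, then $\T_I$ acts on this space
through a character $\theta_\Pi:\T_I\to R$, and
$\m_\Pi=\theta_\Pi^{-1}(\lambda R)$.

\begin{prop}\label{auto}
To each $\xi$-cohomological $\Pi$ there correspond a divisor $s$ of $d$, its
degeneracy depth, and a cuspidal representation $\mu$ of $GL_{d/s}(\A_F)$, with
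the following properties.
\begin{enumerate}
\item[(i)] For every $v\in\Spl$ we have $\Pi_v\simeq\Speh_s(\mu_v)$.
\item[(ii)] $\Pi^\infty$ occurs exactly in the degrees
$d-s,\,d-s+2,\dots,d+s-2$.
\item[(iii)] Let $B$ be ramified at $x$, and let $\St_t(\pi)$, with $\pi$
cuspidal, be the Jacquet--Langlands transfer of $\Pi_x$. If $s\ge2$, then
$t=s$.
\end{enumerate}
\end{prop}

These facts are known. Part (i) combines base change
\cite[Theorem VI.2.1]{HT}, the global Jacquet--Langlands correspondence
\cite[Theorem VI.1.1]{HT} and \cite{MW}. Part (ii) comes from
\cite[Theorem 1]{Ko} and Deligne's purity theorem; see \cite{Cl}. For (iii),
\cite[Theorem VI.1.1]{HT} says that $\Speh_s(\mu_x)$ is $\St_t(\pi)$ or
$\Speh_t(\pi)$. If $s\ge2$ it is not generic, so it is $\Speh_t(\pi)$, and
comparing the orders of the highest derivatives gives $d/s=d/t$.

From now on we fix $\Pi$, of degeneracy depth $s\ge2$, and a place $x$ where
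$B$ is ramified. We put
$$g=d/s,\qquad r=d-s.$$
Let $\UC$ be the unit group of the maximal order of $B_x^{op}$. It is a compact
normal subgroup of $G(\A^\infty)$. Let $\varepsilon$ be the idempotent measure
on $\UC$ that projects onto the isotypic components of the constituents of
$\Pi_x|_\UC$. It is invariant under conjugation by $G(\A^\infty)$.

\begin{lemm}\label{proj}
\begin{enumerate}
\item[(i)] For $i\ne d-1$, only representations of degeneracy depth $s$
contribute to $\varepsilon H^i(X_I,V_\xi)[1/l]$. In particular this space is
zero unless $i-r$ is even and non-negative.
\item[(ii)] There is an integer $c\ge1$ such that $f:=c\,\varepsilon$ is
induced by a combination of the correspondences $[IuI]$, $u\in\UC$, that
preserves integral cochains. If $x\nmid l$, one can take $c=q_x^d-1$ for all
$I$ and all weights, and $f^2=cf$ in the Hecke algebra over $R$. If $x\mid l$,
one $c$ works for all $I=I_l\times I^l$ with a given $I_l$.
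\end{enumerate}
\end{lemm}

\begin{proof}
(i) Let $\Pi'$ contribute, with degeneracy depth $s'$. Since $i\ne d-1$, we
have $s'\ge2$. The restrictions of $\Pi'_x$ and $\Pi_x$ to $\UC$ share a
constituent and $(B_x^{op})^\times/\UC\simeq\Z$, so $\Pi'_x$ is an unramified
twist of $\Pi_x$. Proposition \ref{auto}(iii) gives $s'=s$.

(ii) The pro-order of $\UC$ is $(q_x^d-1)q_x^\infty$. If $x\nmid l$, the
measure $(q_x^d-1)\varepsilon$ therefore takes values in $R$. Its convolution
with the characteristic function of $I$ is an $R$-valued function on $\UC I$,
and is bi-invariant under $I$ because $\varepsilon$ is conjugation invariant.
The elements of $\UC$ are trivial at $l$, so these correspondences act
integrally. If $x\mid l$, we get a finite $R[1/l]$-combination of double cosets
of $I_l$. Each of them sends the lattice of $\xi$ into a bounded multiple of
itself, and we clear denominators.
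\end{proof}

\section{Torsion in the cohomology}

In \S\S\ref{chern}--\ref{atv} we fix $v\in\Spl$. We let $e$ be the order of
$q_v$ modulo $l$, we let $l^N$ be the exact power of $l$ dividing $q_v^e-1$,
and we assume that
$$j:=\max(e,2)\quad\text{satisfies}\quad 2j\le s.$$

\subsection{Chern classes of a cyclic group}\label{chern}

We define a cyclic group $C\subset SL_j(\OC_v)$ of order $l^N$ as follows.
\begin{itemize}
\item If $e=1$, it consists of the matrices
$\operatorname{diag}(\zeta,\zeta^{-1})$ with $\zeta^{l^N}=1$.
\item If $e\ge2$, it is the group of $l^N$-th roots of unity of the unramified
extension of $F_v$ of degree $e$, acting on the ring of integers of that
extension. The determinant is trivial on $C$ because $l\nmid q_v-1$.
\end{itemize}
We embed $SL_j$ as a corner of $SL_s$, and $SL_s$ diagonally in $GL_d$ as in
\S\ref{reps}. For a level $I^v\times K_v(n)$ with $n\geq1$, the group $C$ then
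acts on $X_{I^vK_v(n)}(\mathbb C)$.

\begin{prop}\label{class}
There is a class $b\in H^{2j-1}(C,\Q_l/\Z_l)$, of order $l^\nu$, such that
\begin{enumerate}
\item[(i)] $l^N$ divides $d^2w_j(F)\,l^\nu$;
\item[(ii)] for every level $I^v\times K_v(n)$ with $n\ge1$, the image of $b$
in the equivariant cohomology group
$H_C^{2j-1}(X_{I^vK_v(n)}(\mathbb C),\Q_l/\Z_l)$ is zero.
\end{enumerate}
\end{prop}

\begin{proof}
Let $A$ be $\OC_F[1/l]$ or $\kappa(v)$, and let $P$ be a representation of a
group $\Gamma$ on a projective $A$-module of finite rank. By \cite{Gr} (see
also \cite[\S II]{So}) there are equivariant Chern classes
$$c_j(P)\in H^{2j}\bigl(\Gamma,R\Gamma_{\text{\'et}}(A,\mu_{l^k}^{\otimes
j})\bigr).$$
They are compatible as $k$ varies, functorial in $A$ and $\Gamma$, and satisfy
the Whitney formula. Evaluating on homology and passing to the limit over $k$
gives homomorphisms
$$h_P:H_{2j-1}(\Gamma,\Z)\longrightarrow H^1(A,\Z_l(j)).$$
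Let $\bar P$ be $M_d(\kappa(v))$, with $C$ acting by left multiplication. Embed
$H^1(\kappa(v),\Z_l(j))\simeq\Z_l/(q_v^j-1)$ in $\Q_l/\Z_l$, and put
$$b=w_j(F)\,h_{\bar P}\in\operatorname{Hom}(H_{2j-1}(C,\Z),\Q_l/\Z_l)
=H^{2j-1}(C,\Q_l/\Z_l).$$

(i) The complex $R\Gamma(\kappa(v),\Z_l(j))$ has cohomology only in degree $1$,
and $H_{2j-2}(C,\Z)=0$. So the $l$-adic class $c_j(\bar P)$ is identified with
$h_{\bar P}$. Its order is therefore a multiple of the order of its image over
$\overline{\kappa(v)}$. This image lies in $H^{2j}(C,\Z_l)=(\Z/l^N)\,t^j$,
where $t$ is the first Chern class of a faithful character.

Up to trivial summands, $\bar P$ consists of $dg$ copies of the
$j$-dimensional representation defining $C$. Over $\overline{\kappa(v)}$, the
total Chern class of one copy is $(1+t)(1-t)$ if $e=1$. If $e\ge2$ it is
$\prod_{i=0}^{e-1}(1+q_v^it)=1-(-t)^e$, because the $q_v^i$ are $e$-th roots of
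unity in $\Z/l^N$ that are distinct modulo $l$. In both cases the image of
$c_j(\bar P)$ is $\pm dg\,t^j$. As $g\mid d$, this proves (i).

(ii) The equivariant cohomology in question is a direct sum of groups
$H^{2j-1}(\Gamma,\Q_l/\Z_l)$, where $\Gamma$ has finite index in
$G(\Q)\cap\eta\,(I^v\times CK_v(n))\,\eta^{-1}$ for some
$\eta\in G(\A^\infty)$. The image of $b$ is its pull-back along the natural map
$\Gamma\to C$.

Let $\Gamma$ act on $B^{op}$ by left multiplication. Choose a $\Gamma$-stable
$\OC_F$-lattice $P$ whose completion at $v$ is $\eta_vM_d(\OC_v)$. Then
$P\otimes\kappa(v)$ is the pull-back of $\bar P$. By functoriality it suffices
to show that $w_j(F)\,h_{P[1/l]}=0$. Adding a projective module with trivial
action, we may assume that $P$ is free of rank $M$, with $M$ as large as we
wish.

We claim that
\begin{equation}\label{borel}
H_{2j-1}(\Gamma,\mathbb R)\longrightarrow H_{2j-1}(GL_M(\OC_F),\mathbb R)
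\quad\text{is zero.}
\end{equation}
The similitude factor of an element of $\Gamma$ is $\pm1$. Its reduced norm is
then a unit of absolute value $1$ at all places, hence a root of unity. So
$\Gamma'=\Gamma\cap G^{der}(\Q)$ has finite index in $\Gamma$, and it is enough
to treat the map $\Gamma'\to SL_M(\OC_F)$. By Borel's theorem \cite{Bo}, for
large $M$ every class in $H^{2j-1}(SL_M(\OC_F),\mathbb R)$ comes from the
continuous cohomology of $SL_M(F\otimes\mathbb R)$. The latter is an exterior
algebra on generators of odd degree. The map $\Gamma'\to SL_M(F\otimes\mathbb
R)$ factors through $G^{der}(\mathbb R)$, whose continuous cohomology is that
of the compact dual $\mathbb P^{d-1}(\mathbb C)$ and so vanishes in odd
degrees. All the generators therefore restrict to zero, which proves
\eqref{borel}.

Since $h_{P[1/l]}$ factors through $H_{2j-1}(GL_M(\OC_F),\Z)$, it follows that
it takes values in the torsion subgroup of $H^1(\OC_F[1/l],\Z_l(j))$. This
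subgroup is $H^0(F,\Q_l/\Z_l(j))$, which is killed by $w_j(F)$.
\end{proof}

\subsection{A spectral sequence argument}

For a complex $\DC$ of $\Z_l$-modules, let $T^i(\DC)$ be the torsion submodule
of $H^i(\DC)$, and put $L^i(\DC)=H^i(\DC)/T^i(\DC)$. We keep the group $C$ and
the class $b$ of order $l^\nu$.

\begin{lemm}\label{ss}
Let $\DC$ be a complex of torsion-free $\Z_l[C]$-modules in non-negative
degrees. Let $\varphi$ be an endomorphism of $\DC$, and put
$\DC'=\DC\otimes\Q_l/\Z_l$, $T^i=T^i(\DC)$ and $L^i=L^i(\DC)$. Assume that
\begin{enumerate}
\item[(a)] $z\cup b=0$ in $H^{r+2j-1}(C,\DC')$ for every $z\in H^r(C,\DC)$;
\item[(b)] $\varphi T^i=0$ for $i\le r+2j-1$;
\item[(c)] for $i\le r+2j-2$, the group $C$ acts trivially on $\varphi L^i$,
and $\varphi L^i=0$ unless $i-r$ is even and non-negative.
\end{enumerate}
Then $\varphi^{2r+4j}L^r\subset l^\nu L^r$.
\end{lemm}

\begin{proof}
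Let $y\in L^r$, with a lift $\tilde y\in H^r(\DC)$. By (c) and (b),
$\varphi^2\tilde y$ is $C$-invariant, and $\varphi^2$ kills $H^i(\DC)$ for
$i<r$. In the spectral sequence $H^a(C,H^i(\DC))\Rightarrow H^{a+i}(C,\DC)$,
the differentials leaving position $(0,r)$ land in the $r$ rows $i<r$. Hence
$\varphi^{2r+2}\tilde y$ is the image of a class $z\in H^r(C,\DC)$.

Now consider the spectral sequence
$$E_2^{a,i}=H^a(C,H^i(\DC'))\Longrightarrow H^{a+i}(C,\DC').$$
By multiplicativity, $z\cup b$ lies in step $2j-1$ of the filtration of the
abutment, and is represented by $\varphi^{2r+2}y\cup b\in E_2^{2j-1,r}$. By
(a), this element lies in the submodule $B_\infty\subset E_2^{2j-1,r}$ of
eventual boundaries. The module $B_\infty$ has a filtration whose graded pieces
are the images of the $2j-2$ differentials
$$d_u:E_u^{2j-1-u,\,r+u-1}\longrightarrow E_u^{2j-1,\,r},
\qquad 2\le u\le 2j-1.$$
We show that $\varphi^2$ kills each of these images.

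For $i\le r+2j-2$, put $Q^i=(\varphi L^i)\otimes\Q_l/\Z_l$. This is a divisible
module with trivial $C$-action. By (b) and the exact sequence
$$0\to L^i\otimes\Q_l/\Z_l\to H^i(\DC')\to T^{i+1}\to0,$$
the endomorphism $\varphi^2$ of $H^i(\DC')$ factors $C$-equivariantly as
$$H^i(\DC')\xrightarrow{\ p_i\ }Q^i\longrightarrow H^i(\DC').$$
On $L^i\otimes\Q_l/\Z_l$, the map $p_i$ is induced by $\varphi^2:L^i\to\varphi
L^i$. Let $(a,i)=(2j-1-u,\,r+u-1)$ be the source of $d_u$.
\begin{itemize}
\item If $u$ is even, then $i-r$ is odd and $Q^i=0$. So $\varphi^2$ kills
$E_2^{a,i}$.
\item If $u$ is odd and $u<2j-1$, then $a$ is even and positive, and
$H^a(C,Q^i)=Q^i/l^NQ^i=0$. Again $\varphi^2$ kills $E_2^{a,i}$.
\item If $u=2j-1$, then $a=0$, and $\varphi^2E_2^{0,i}$ lies in the image of
$Q^i$, a divisible submodule of $E_2^{0,i}$. The targets of the differentials
leaving $(0,i)$ are killed by $l^N$. So these differentials vanish, one after
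the other, on this submodule.
\end{itemize}
Thus $\varphi^{4j-4}B_\infty=0$, and $\varphi^{2r+4j-2}y\cup b=0$ in
$E_2^{2j-1,r}$. Applying $p_r$, we find that $\varphi^{2r+4j}y\cup b=0$ in
$H^{2j-1}(C,Q^r)$.

For trivial $C$-modules $Q$ there is a natural isomorphism
$H^{2j-1}(C,Q)\simeq Q[l^N]$. It sends $b$ to an element
$\beta\in\Q_l/\Z_l$ of order $l^\nu$. Hence
$\varphi^{2r+4j}y\otimes\beta=0$ in $(\varphi L^r)\otimes\Q_l/\Z_l$. As
$\varphi L^r$ is torsion free, $\varphi^{2r+4j}y$ lies in $l^\nu\varphi L^r$.
\end{proof}

\subsection{Principal level at $v$}\label{atv}

\begin{theo}\label{main}
Let $l$ be any prime, and let $v\in\Spl$ satisfy $2j\le s$. Let
$I=I^v\times K_v(m)\in\IC$ with $m\ge1$ and $(\Pi^\infty)^I\ne0$. If $x\mid l$,
assume that $I=I_l\times I^l$. Let $c$ be as in Lemma \ref{proj}. If $a\in\T_I$
kills the torsion of $H^i(X_I,V_\xi)$ for all $i\le d-s+2j-1$, then
$$d^2\,w_j(F)\,\bigl(c\,\theta_\Pi(a)\bigr)^{2d}\in(q_v^e-1)R.$$
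\end{theo}

\begin{proof}
Consider the limit of the singular cochain complexes
$$\CC_\infty=\varinjlim_{n\ge m}C^\bullet(X_{I^vK_v(n)}(\mathbb C),V_\xi).$$
It is a complex of torsion-free smooth $R[GL_d(F_v)]$-modules. Hecke
correspondences away from $v$ act on it by pull-back and transfer, and commute
with $GL_d(F_v)$. So $af$ is induced by an equivariant endomorphism $\varphi$
of $\CC_\infty$. Let $\CC$ be the direct factor of $\CC_\infty$ of depth at
most $m-1$, given by Proposition \ref{depth}, and put $\DC=\Wh(\CC)$. This is a
complex of torsion-free $R[C]$-modules on which $\varphi$ acts. By exactness,
$$T^i(\DC)=\Wh(T^i(\CC)),\qquad L^i(\DC)=\Wh(L^i(\CC)).$$
We check the hypotheses of Lemma \ref{ss}.

(a) The group $H^r(C,\CC_\infty)$ is the limit of the groups
$H^r_C(X_{I^vK_v(n)}(\mathbb C),V_\xi)$. By Proposition \ref{class}(ii), cup
product with $b$ vanishes on it, and hence on $H^r(C,\CC)$. By \eqref{colim},
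every class of $H^r(C,\DC)$ comes from one of the $C$-stable subcomplexes
$e_k\CC\subset\CC$. So $H^r(C,\CC)\to H^r(C,\DC)$ is surjective, and (a)
follows.

(b) The module $T^i(\CC)$ is generated by its $K_v(m)$-invariants. Since
$K_v(m)$ has pro-order prime to $l$, these invariants lie in the torsion of
$H^i(\CC_\infty)^{K_v(m)}=H^i(X_I,V_\xi)$. For $i\le r+2j-1$ they are killed by
$a$, and therefore so are $T^i(\CC)$ and $T^i(\DC)$.

(c) Let $i\le r+2j-2$. Then $i\le d-2$, because $2j\le s$. By Lemma
\ref{proj}(i) and Proposition \ref{auto}(i), $fL^i(\CC)\otimes\overline\Q_l$ is
a direct sum of representations $\Speh_s(\mu'_v)$, and it is zero unless $i-r$
is even and non-negative. By Proposition \ref{kc}, the group $C\subset
SL_s(F_v)$ acts trivially on $fL^i(\DC)$, which contains $\varphi L^i(\DC)$.

Since $2r+4j\le2d$, the lemma gives
$\varphi^{2d}L^r(\DC)\subset l^\nu L^r(\DC)$.

By Proposition \ref{auto}(ii) and the hypothesis $(\Pi^\infty)^I\ne0$, the
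space $L^r(\CC)[1/l]$ contains a copy of $\Pi_v$ on which $\varphi$ acts as
$c\,\theta_\Pi(a)$. Its intersection $\Lambda$ with $L^r(\CC)$ is an admissible
lattice, and $\Lambda/\lambda$ embeds in $L^r(\CC)/\lambda$. By Lemma
\ref{whit} and the exactness of $\Wh$, some $y\in\Wh(\Lambda)\subset L^r(\DC)$
is not divisible by $\lambda$ in $L^r(\DC)$. Now
$(c\,\theta_\Pi(a))^{2d}y\in l^\nu L^r(\DC)$, so $l^\nu$ divides
$(c\,\theta_\Pi(a))^{2d}$. Proposition \ref{class}(i) concludes the proof.
\end{proof}

\begin{proof}[Proof of Theorem A]
The hypotheses give $2j\le s$, hence $j\le d/2$. As $l\notin\Sigma$, we have
$x\nmid l$, and $d$, $w_j(F)$ and $c=q_x^d-1$ are units of $R$. Since
$l\mid q_v^e-1$, Theorem \ref{main} shows that $\m_\Pi$ contains the
annihilator of the torsion of $\bigoplus_{i\le d-s+2j-1}H^i(X_I,V_\xi)$. This
torsion module is finitely generated, so $\m_\Pi$ lies in its support.
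\end{proof}

\subsection{Small level at $l$}

In this subsection we assume only that $s\ge3$ and $x\nmid l$, so that
$c=q_x^d-1$. Fix an algebraic representation $\xi'$ with regular highest
weight, and a lattice in it. By \cite{VZ} (see also \cite[\S1.3]{B2}),
$H^i(X_I,V_{\xi'})$ has finite length for $i\ne d-1$.

\begin{prop}\label{atl}
Suppose that $(\Pi^\infty)^I\ne0$, and that $I$ stabilizes the lattices of
$\xi$ and $\xi'$ and acts trivially on them modulo $l^k$. If $l^n$ kills the
torsion of $H^i(X_I,V_\xi)_{\m_\Pi}$ for $r-1\le i\le r+2$, then $l^k$ divides
$l^{4n}c^6$.
\end{prop}

\begin{proof}
Write $H^i(V)$ for $H^i(X_I,V)_{\m_\Pi}$. For $V=V_\xi$ and $V=V_{\xi'}$ we
have exact sequences
\begin{equation}\label{uct}
0\to H^i(V)/l^k\to H^i(V/l^k)\to H^{i+1}(V)[l^k]\to0 .
\end{equation}
The local systems $V_\xi/l^k$ and $V_{\xi'}/l^k$ are constant, compatibly with
the correspondences away from $l$. So $H^i(V_\xi/l^k)$ and
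$H^i(V_{\xi'}/l^k)$ are direct sums of copies of $H^i(R/l^k)$, and a polynomial
in $f$ kills one of them if and only if it kills the other. Put
$\gamma=l^{2n}c^2$. We may assume that $l^k\nmid\gamma$.

As $s\ge3$, we have $r\pm1<d-1$. By Lemma \ref{proj}(i), $f$ maps
$H^{r\pm1}(V_\xi)$ into its torsion, so $l^nf$ kills these two groups. By
\eqref{uct}, $(l^nf)^2$ kills $H^{r\pm1}(V_\xi/l^k)$, and hence
$H^{r\pm1}(V_{\xi'}/l^k)$. By \eqref{uct} again, it kills
$H^{r+1}(V_{\xi'})/l^k$ and $H^r(V_{\xi'})[l^k]$.

For $i=r$ and $i=r+1$, the module $M^i=fH^i(V_{\xi'})$ has finite length, and
$(l^nf)^2$ acts on it as $\gamma$ because $f^2=cf$. We obtain
$$\gamma M^{r+1}\subset l^kM^{r+1},\qquad \gamma\cdot M^r[l^k]=0 .$$
Since $l^k\nmid\gamma$, the structure of finite length $R$-modules forces
$\gamma M^{r+1}=0$ and $\gamma M^r=0$. By \eqref{uct}, $(\gamma f)^2$ kills
$H^r(V_{\xi'}/l^k)$. So it kills $H^r(V_\xi/l^k)$, and therefore
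$H^r(V_\xi)/l^k$.

The torsion-free quotient of $H^r(V_\xi)$ contains a vector that belongs to
$\Pi$ and is not divisible by $\lambda$. On this vector $f$ acts as $c$. Hence
$l^k$ divides $\gamma^2c^2=l^{4n}c^6$.
\end{proof}

\section{Synthesis}

\subsection{Torsion at every small level}

The following statement refines Theorem B(i). It shows that the torsion carries
the Hecke eigenvalues of $\Pi$ modulo arbitrarily high powers of $l$.

\begin{coro}\label{all}
Suppose $s\ge4$. Let $l$ be any prime, $I_l$ a level at $l$ with
$\Pi_l^{I_l}\ne0$, and $k\ge1$. There is a compact open $I_0^l$ with the
following property. For every $I=I_l\times I^l$ with $I^l$ open in $I_0^l$, the
character $\theta_\Pi\bmod l^k$ factors through the quotient of $\T_I$ that
acts faithfully on the torsion of $\bigoplus_{i\le d-s+3}H^i(X_I,V_\xi)$.
\end{coro}

\begin{proof}
Choose $J=I_l\times J^l\in\IC$ with $(\Pi^\infty)^J\ne0$. Let $c$ be the
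constant of Lemma \ref{proj} for $I_l$, and let $l^{N_0}$ be the exact power of
$l$ dividing $d^2w_2(F)(c\,l^k)^{2d}$. Choose $v\in\Spl(J)$ lying over a prime
$p$ that splits completely in $F(\mu_{l^{N_0}})$. For this place $e=1$, $j=2$
and $N\ge N_0$. Let $I_l\times I_0^l$ be obtained from $J$ by replacing its
factor $GL_d(\OC_v)$ with $K_v(1)$.

Let $I=I_l\times I^l$ be an open subgroup of $I_l\times I_0^l$. The group
$I'=I\cdot K_v(1)$ has the form $I'^{\,v}\times K_v(1)$, and $[I':I]$ is a
power of $p$. So $\T_I\subset\T_{I'}$, and pull-back is a $\T_I$-linear
injection $H^i(X_{I'},V_\xi)\to H^i(X_I,V_\xi)$. If $a\in\T_I$ kills the
torsion in degrees $\le d-s+3$ at level $I$, it therefore does so at level
$I'$. Theorem \ref{main} and the choice of $N_0$ give
$\theta_\Pi(a)\in l^kR$.
\end{proof}

\begin{proof}[Proof of Theorem B]
(i) Take $I$ as in the corollary and put $n=n_\Pi(I)$. There is
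$u\in\T_I\smallsetminus\m_\Pi$ such that $l^nu$ kills the torsion in degrees
$\le d-s+3$. Then $l^n\theta_\Pi(u)\in l^kR$, so $n\ge k$.

(ii) Choose the ramified place $x$ away from $l$, and let $l^{k'}$ be the exact
power of $l$ dividing $l^{4k}c^6$. Take $I_0\in\IC$ with
$(\Pi^\infty)^{I_0}\ne0$, acting trivially modulo $l^{k'}$ on the lattices of
$\xi$ and $\xi'$. Proposition \ref{atl} applies to every open $I\subset I_0$
and gives $n_\Pi(I)\ge k$.
\end{proof}

\subsection{On the hypotheses}\label{limits}

\begin{itemize}
\item Some condition on the level beyond $(\Pi^\infty)^I\ne0$ is unavoidable,
here as in \cite{B1}. Indeed, for trivial $\xi$ a fixed $X_I$ has $l$-torsion
for only finitely many $l$. In Theorem A the condition is just $m\ge1$.

\item For $d=2$ and trivial $\xi$, the trivial representation has $s=2$, while
the $X_I$ are curves and have no torsion. So the bound $s\ge3$ of Theorem B(ii)
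is the best one valid for all $d$. We do not decide the case $s=2$ with
$d\ge4$, nor the case $s=3$ with fixed level at $l$, nor whether the condition
on $B$ in Theorem B(ii) can be dropped.

\item In the situation of \cite{B1} it may happen that $l\in\Sigma$, or that
$g_{-1}>1$ and $e>s/2$. Theorem B(i) still applies, but it deepens the level at
an auxiliary place and not only at the given place $v$. Finally, our results
bound the degree of the torsion from above without determining it, whereas the
statement in \cite{B1} names the degrees $d-s+1$ and $d-s+2$.
\end{itemize}

\end{document}
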